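# Group completion by the Yoneda lemma: a short proof of Lehner's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehner proved that for an $\mathbb E_n$-monoid $X$ with $2\le n\le\infty$, an ∞-categorical version $\mathbf GX$ of Quillen's $S^{-1}S$ construction realizes to the group completion of $X$. His proof passes through homology and the localization of ring spectra. We give a direct proof of the full theorem from the Yoneda lemma and the universal property of colimits. Commutativity is used only once, to see that each element of $X$ is central.

## 1. Introduction

### The theorem

Let $\mathcal S$ be the ∞-category of spaces. Write $\mathrm{Mon}_n(\mathcal A)$ for the $\mathbb E_n$-monoids in an ∞-category $\mathcal A$ with finite products, and put $\mathrm{Mon}_n=\mathrm{Mon}_n(\mathcal S)$. We set $\infty-1=\infty$. *Group completion* $X\mapsto X^{\mathrm{gp}}$ is the left adjoint to the inclusion of the grouplike objects in $\mathrm{Mon}_n$. The *realization* $\gamma\colon C\to|C|$ of an ∞-category is its localization at all arrows.

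For a small pointed ∞-category $(C,\ast)$, put
$$E(C)=C_{\ast/},\qquad G(C)=E(C)\times_C E(C),$$
and let $p\colon E(C)\to C$ be the projection. An object of $G(C)$ is a cospan $\ast\xrightarrow{f}c\xleftarrow{g}\ast$. If $K$ is a pointed space, then $E(K)$ is contractible, so $G(K)\simeq\mathrm{Map}_K(\ast,\ast)=\Omega K$. Hence $\gamma$ induces a map, natural in $C$,
$$\theta_C\colon |G(C)|\longrightarrow G(|C|)\simeq\Omega|C|,\qquad (f,g)\longmapsto g^{-1}f .$$

For an $\mathbb E_1$-monoid $X$, let $\mathbf BX$ be the ∞-category with one object $\ast$ and endomorphism monoid $X$. Following [Le], put
$$\mathbf EX=E(\mathbf BX),\qquad \mathbf GX=G(\mathbf BX),$$
$$X^{\circlearrowleft}=\mathrm{Map}(\ast,-)\colon\mathbf BX\to\mathcal S,\qquad X^{\to}=X^{\circlearrowleft}\circ p\colon \mathbf EX\to\mathcal S .$$

**Theorem 1** (Lehner [Le, Theorem 1.1]). *Let $2\le n\le\infty$. Then $\mathbf B,\mathbf E,\mathbf G$ lift to functors $\mathrm{Mon}_n\to\mathrm{Mon}_{n-1}(\mathrm{Cat}_\infty)$, and there are equivalences of $\mathbb E_{n-1}$-monoids, natural in $X\in\mathrm{Mon}_n$,*
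$$X^{\mathrm{gp}}\simeq\Omega|\mathbf BX|\simeq|\mathbf GX|\simeq\operatorname*{colim}_{\mathbf EX}X^{\to}\simeq\operatorname*{colim}_{\mathbf BX}\,(X^{\circlearrowleft}\times X^{\circlearrowleft}).$$

The substance of the theorem is the second equivalence.

### Previous proofs

Quillen treated symmetric monoidal groupoids with faithful translations, by computing the homology of $S^{-1}S$ with a spectral sequence [Gr]. Gurski, Johnson and Osorno extended this method to 2-groupoids [GJO].

Lehner's proof, the only one I know for all $n\geq 2$, is also homological. It has three stages.

1. It sets up module structures, using a comparison of actions with modules and Day convolution [Le, §3.1, Proposition 4.1].
2. It identifies $\mathbb S[|\mathbf GX|]$ with $\mathbb S[X][(\pi_0X)^{-1}]$, using Ore localization of ring spectra and a spectral sequence [Le, Lemma 4.2, Theorem 4.3].
3. It shows that $|\mathbf GX|$ is grouplike, and returns from spectra to spaces using acyclic maps and the plus construction [Le, Lemma 4.4, Corollary 2.15, Theorem 4.5].

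For $n=\infty$ there is also a formal proof, which identifies $|\mathbf GX|$ with the cofibre of the diagonal $X\to X\times X$. See [Le, Theorem 8.4, Proposition 8.7], and compare [Se, §4] and [Sch, Construction 2.5.20]. It uses that $\mathrm{Mon}_\infty$ is semiadditive and that its pushouts are relative tensor products. Both facts fail for finite $n$.

### What is new

We give one argument for all $2\le n\le\infty$ which uses none of these tools and no result of [Le].

The monoid $X$ acts on $|\mathbf GX|$ by $(f,g)\mapsto(fx,g)$. It acts by equivalences, since $(f,g)\mapsto(fx,gx)$ is homotopic to the identity. Also, $|\mathbf GX|$ is a colimit of copies of the $X$-space $X$ over a weakly contractible ∞-category. So it is the space with invertible $X$-action freely generated by one point. By the Yoneda lemma, that space is $\Omega|\mathbf BX|$.

Both halves of this argument have classical sources. The first is a form of Quillen's observation that $S$ acts invertibly on $S^{-1}S$ [Gr], which the homological proofs also need. The second is the argument behind the calculus of fractions, as in [Ci, §7.2]. It plays the role of Quillen's Theorem B [Qu], and we prove it directly. The overall pattern resembles that of McDuff and Segal [MS], but on their telescope the monoid acts only by homology equivalences.

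The contribution of this note is that these two elementary observations already prove Theorem 1. The proof also gives an exact criterion for $\mathbb E_1$-monoids and a homology-free proof of Lehner's additivity theorem (§4).

## 2. Background

Besides the Yoneda lemma, we use four foundational facts. All four are also used in [Le].

**(A) Straightening** [HTT, Theorem 2.2.1.2, Corollary 3.3.4.6]. Functors $T\colon C\to\mathcal S$ correspond to left fibrations $\mathrm{Un}(T)\to C$, and there is a natural equivalence $\operatorname{colim}T\simeq|\mathrm{Un}(T)|$. Precomposition corresponds to pullback, products correspond to fibre products over $C$, and $\mathrm{Map}(a,-)$ corresponds to $C_{a/}$, naturally in $a$.

**(B) Realization** (see [Ci, §7.1]). The functor $|-|$ is left adjoint to $\mathcal S\subset\mathrm{Cat}_\infty$ and preserves finite products. Restriction along $\gamma$ identifies presheaves on $|C|$ with the full subcategory of presheaves on $C$ that invert all arrows. We call such presheaves *local*. If $C$ has an initial object, then $|C|$ is contractible.

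**(C) Monoids as categories** [GH, §6.3]. The functor $\mathbf B$ is an equivalence from $\mathrm{Mon}_1$ to the pointed ∞-categories in which every object is equivalent to the base point. Its inverse is $C\mapsto\mathrm{Map}_C(\ast,\ast)$. In particular, $\mathbf B$ preserves finite products.

**(D) Dunn additivity** [HA, Theorem 5.1.2.2]. There is an equivalence $\mathrm{Mon}_n\simeq\mathrm{Mon}_{n-1}(\mathrm{Mon}_1)$. For finite $n$, [Le] takes this inductive description as the definition. The case $n=\infty$ follows by passing to the limit.

## 3. The proof

Call an arrow $x\colon\ast\to\ast$ of a pointed ∞-category $C$ *central* if there is a natural transformation $z\colon\mathrm{id}_C\to\mathrm{id}_C$ whose component at $\ast$ is homotopic to $x$. We write $1$ for $\mathrm{id}_\ast$.

**Proposition 2.** *Suppose that every object of $C$ is equivalent to $\ast$ and that every arrow $\ast\to\ast$ is central. Then $\theta_C$ is an equivalence.*

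*Proof.* Write $E=E(C)$. Define a functor $H\colon C^{\mathrm{op}}\times C^{\mathrm{op}}\to\mathcal S$ and a presheaf $F$ on $C$ by
$$H(a,b)=|C_{a/}\times_C C_{b/}|,\qquad F=H(-,\ast).$$
Thus $F(\ast)=|G(C)|$. Let $u\in F(\ast)$ be the point $(1,1)$. Applying (A) to the projections onto $C$ and onto $E$ gives natural equivalences
$$H(a,b)\simeq\operatorname*{colim}_{c\in C}\ \mathrm{Map}(a,c)\times\mathrm{Map}(b,c), \tag{1}$$
$$F\simeq\operatorname*{colim}_{e\in E}\ \mathrm{Map}(-,pe). \tag{2}$$

**Step 1: $F$ is local.** Let $x\colon\ast\to\ast$ be an arrow, and choose $z\colon\mathrm{id}_C\to\mathrm{id}_C$ with component $x$.

For any $T\colon C\to\mathcal S$, the transformation $Tz\colon T\to T$ induces the identity on $\operatorname{colim}T$. Indeed, let $\lambda\colon T\to L$ be the colimit cocone, where $L$ is a constant functor. Then $Lz$ is the identity, and naturality of $\lambda$ (the interchange law) gives
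$$\lambda\circ Tz\simeq Lz\circ\lambda\simeq\lambda .$$

Take $T=h\times h$, where $h=\mathrm{Map}(\ast,-)$. By the Yoneda lemma, $hz\colon h\to h$ is homotopic to precomposition with $x$, since both send $1$ to $x$. So (1) gives $H(x,x)\simeq\mathrm{id}$. By functoriality of $H$,
$$H(x,1)\circ H(1,x)\simeq H(1,x)\circ H(x,1)\simeq H(x,x)\simeq\mathrm{id}.$$
Hence $F(x)=H(x,1)$ is an equivalence. Every object of $C$ is equivalent to $\ast$, so $F$ is local.

**Step 2: for every local presheaf $Z$, evaluation at $u$ is an equivalence $\mathrm{Nat}(F,Z)\to Z(\ast)$.** In (2), the point $u$ is the image of the identity in the term indexed by $e=1$. So by the Yoneda lemma, evaluation at $u$ is the composite
$$\mathrm{Nat}(F,Z)\simeq\lim_{e\in E^{\mathrm{op}}}Z(pe)\longrightarrow Z(\ast),$$
where the second map is the projection at $e=1$. The presheaf $Z\circ p$ on $E$ is local, so by (B) its limit can be computed over $|E|$. This space is contractible because $E$ has an initial object. Hence the projection is an equivalence.

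**Conclusion.** The functor $\gamma$ induces a map of presheaves $\theta\colon F\to P$, where
$$P(a)=|C|_{\gamma a/}\times_{|C|}|C|_{\ast/}\simeq\mathrm{Map}_{|C|}(\gamma a,\ast).$$
Its value at $\ast$ is $\theta_C$, and it sends $u$ to $1$.

Let $Z$ be local. By (B) and the Yoneda lemma on $|C|$, evaluation at $1$ is an equivalence $\mathrm{Nat}(P,Z)\to Z(\ast)$. Together with Step 2, this shows that
$$\theta^*\colon\mathrm{Nat}(P,Z)\to\mathrm{Nat}(F,Z)$$
is an equivalence for every local $Z$. But $P$ is local by construction, and $F$ is local by Step 1. So $\theta$ is an equivalence. ∎

*Proof of Theorem 1.*

**(a) Monoidal structures.** By (D), a functor $\mathrm{Mon}_1\to\mathcal A$ that preserves finite products induces a functor $\mathrm{Mon}_n\to\mathrm{Mon}_{n-1}(\mathcal A)$. Natural transformations between such functors lift in the same way.

The functor $\mathbf B$, under-categories, pullbacks, realization and loop spaces all commute with finite products. This lifts $\mathbf B,\mathbf E,\mathbf G$ and the projections between them to $\mathrm{Mon}_{n-1}(\mathrm{Cat}_\infty)$. It also makes
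$$\theta_{\mathbf BX}\colon|\mathbf GX|\to\Omega|\mathbf BX|$$
a natural map of $\mathbb E_{n-1}$-monoids.

**(b) The first equivalence.** Under (C), grouplike monoids correspond to pointed connected ∞-groupoids. So by (B), $X\mapsto\Omega|\mathbf BX|$ is left adjoint to the inclusion of the grouplike objects in $\mathrm{Mon}_1$. Both adjoints preserve finite products. Applying $\mathrm{Mon}_{n-1}$ gives the same adjunction for $\mathrm{Mon}_n$, that is, $X^{\mathrm{gp}}\simeq\Omega|\mathbf BX|$.

**(c) The second equivalence.** Since $n\ge2$, part (a) makes $\mathbf BX$ a monoidal ∞-category with unit $\ast$. For any $x\colon\ast\to\ast$, the transformation $x\otimes-$ is an endomorphism of the functor $\ast\otimes-\simeq\mathrm{id}$, and its component at $\ast$ is $x$. So every $x$ is central, and $\theta_{\mathbf BX}$ is an equivalence by Proposition 2.

**(d) The last two equivalences.** By (A), the left fibrations $\mathbf GX\to\mathbf EX$ and $\mathbf GX\to\mathbf BX$ classify $X^{\to}$ and $X^{\circlearrowleft}\times X^{\circlearrowleft}$. So both colimits are equivalent to $|\mathbf GX|$, naturally in $X\in\mathrm{Mon}_1$. By (a), these equivalences lift to natural equivalences of $\mathbb E_{n-1}$-monoids. ∎

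**Remarks.**

1. The fibre inclusion $\mathrm{Map}_C(\ast,\ast)\to G(C)$, $x\mapsto(x,1)$, is natural in $C$. Naturality with respect to $\gamma$ shows that $\theta$ carries the map $X\to|\mathbf GX|$ to the group completion map $X\to X^{\mathrm{gp}}$.
2. Step 1 treats one element $x$ at a time and needs no compatibility between different choices of $z$. In particular, it does not use a natural transformation $(1,1)\to(f,g)\otimes(g,f)$, which Thomason showed need not exist [Th].

## 4. Complements

Nothing in this section is needed for Theorem 1.

### An exact criterion for $\mathbb E_1$-monoids

**Corollary 3.** *Let $X$ be an $\mathbb E_1$-monoid. Then $\theta\colon|\mathbf GX|\to\Omega|\mathbf BX|$ is an equivalence if and only if, for every $x\in X$, the self-map $(f,g)\mapsto(fx,g)$ of $|\mathbf GX|$ is an equivalence. This holds if for every $x$ there is a $y$ such that $xy$ is central in $\mathbf BX$.*

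*Proof.* The stated condition says that $F$ is local. The proof of Proposition 2 used centrality only to establish this, so the condition is sufficient. Conversely, if $\theta$ is an equivalence at $\ast$, then $F\simeq P$ is local.

For the last claim, Step 1 shows that $F$ inverts every central element. Given $x$, choose $y$ and $y'$ such that $xy$ and $yy'$ are central. Then $F(y)$ has both a left and a right inverse. So $F(y)$ is an equivalence, and hence so is $F(x)$. ∎

The last condition does not force commutativity. It holds for the multiplicative monoid of integer $d\times d$ matrices with nonzero determinant, with $y$ the adjugate of $x$.

Some hypothesis is necessary. For the free monoid on $s$ and $t$, the element $st^{-1}$ of the free group is not of the form $g^{-1}f$ with $f,g\in X$. So $\theta$ is not surjective on $\pi_0$.

### Additivity

Lehner proves the next result from his homology computation and the Künneth spectral sequence [Le, Theorem 5.3].

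**Corollary 4.** *For an $\mathbb E_2$-monoid $X$ and $k\ge0$, the canonical map*
$$\operatorname*{colim}_{\mathbf EX}\,(X^{\to})^k\longrightarrow\Big(\operatorname*{colim}_{\mathbf EX}X^{\to}\Big)^k$$
*is an equivalence.*

*Proof.* Let $C=\mathbf BX$, and consider the presheaf on $C^k$ given by
$$F_k(a_1,\dots,a_k)=|C_{a_1/}\times_C\dots\times_C C_{a_k/}\times_C E|\simeq\operatorname*{colim}_{e\in E}\ \prod_{i=1}^k\mathrm{Map}(a_i,pe).$$
For $x\in X$, precomposition with $x$ in each of the $k+1$ factors gives $k+1$ commuting self-maps of $F_k(\ast,\dots,\ast)$. Step 1 with $T=h^{k+1}$ shows that their composite is homotopic to the identity. So each is an equivalence, and $F_k$ is local.

The presheaf $F_k$ is a colimit of representables over $E$. As in Step 2, evaluation at $(1,\dots,1)$ is therefore an equivalence $\mathrm{Nat}(F_k,Z)\to Z(\ast,\dots,\ast)$ for every local $Z$ on $C^k$. The map
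$$F_k(a_1,\dots,a_k)\longrightarrow\prod_i F(a_i)\simeq\mathrm{Map}_{|C|^k}\big((\gamma a_1,\dots,\gamma a_k),(\ast,\dots,\ast)\big)$$
sends $(1,\dots,1)$ to the identity. It is thus an equivalence, as in the conclusion of Proposition 2. Now evaluate at $(\ast,\dots,\ast)$. ∎

### Monoids in an ∞-topos

Lehner asks whether his results extend to ∞-topoi [Le, Remark 1.6]. For the group completion statement, this follows from Theorem 1 by sheafification.

For a monoid $X$ in an ∞-topos $\mathcal X$, let $\mathbf B_\bullet X$, $\mathbf E_\bullet X$ and $\mathbf G_\bullet X$ be the simplicial bar constructions for the left actions of $X$ on the terminal object, on $X$, and diagonally on $X\times X$. Write $|-|$ for the colimit of a simplicial object.

**Corollary 5.** *For $X\in\mathrm{Mon}_n(\mathcal X)$ with $2\le n\le\infty$, there are natural equivalences of $\mathbb E_{n-1}$-monoids $|\mathbf G_\bullet X|\simeq\Omega|\mathbf B_\bullet X|\simeq X^{\mathrm{gp}}$.*

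*Proof.* We have $\mathbf G_\bullet X=\mathbf E_\bullet X\times_{\mathbf B_\bullet X}\mathbf E_\bullet X$, and $|\mathbf E_\bullet X|$ is terminal by an extra degeneracy. This gives a natural map $\theta_X\colon|\mathbf G_\bullet X|\to\Omega|\mathbf B_\bullet X|$, which is a map of $\mathbb E_{n-1}$-monoids as in (a).

For $\mathcal X=\mathcal S$, the bar constructions are Segal spaces presenting $\mathbf BX$, $\mathbf EX$ and $\mathbf GX$. Their colimits are the realizations of these ∞-categories, so the claim is Theorem 1. For presheaf ∞-topoi it follows objectwise.

In general, there is a left exact localization $\ell$ from a presheaf ∞-topos onto $\mathcal X$, with fully faithful right adjoint $i$ [HTT, Definition 6.1.0.4]. Both functors preserve finite products, hence $\mathbb E_n$-monoids and grouplike $\mathbb E_n$-monoids. By adjunction, $X^{\mathrm{gp}}\simeq\ell((iX)^{\mathrm{gp}})$. Since $\ell$ preserves colimits and finite limits, applying it to the equivalences for $iX$ gives those for $X$. ∎

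## References

- **[Ci]** D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.
- **[GH]** D. Gepner and R. Haugseng, *Enriched ∞-categories via non-symmetric ∞-operads*, Adv. Math. 279 (2015), 575–716.
- **[GJO]** N. Gurski, N. Johnson and A. M. Osorno, *2-categorical opfibrations, Quillen's Theorem B, and $S^{-1}S$*, arXiv:2010.11173.
- **[Gr]** D. Grayson, *Higher algebraic K-theory: II (after Daniel Quillen)*, Lecture Notes in Math. 551, Springer, 1976, 217–240.
- **[HA]** J. Lurie, *Higher Algebra*, 2017.
- **[HTT]** J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, Princeton University Press, 2009.
- **[Le]** G. Lehner, *Group completion via the action ∞-category*, arXiv:2405.12118. Numbering follows the revised version.
- **[MS]** D. McDuff and G. Segal, *Homology fibrations and the "group-completion" theorem*, Invent. Math. 31 (1976), 279–284.
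- **[Qu]** D. Quillen, *Higher algebraic K-theory: I*, Lecture Notes in Math. 341, Springer, 1973, 85–147.
- **[Sch]** S. Schwede, *Global Homotopy Theory*, Cambridge University Press, 2018; arXiv:1802.09382.
- **[Se]** G. Segal, *Categories and cohomology theories*, Topology 13 (1974), 293–312.
- **[Th]** R. W. Thomason, *Beware the phony multiplication on Quillen's $\mathcal A^{-1}\mathcal A$*, Proc. Amer. Math. Soc. 80 (1980), 569–573.
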